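\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dis}{\mathrm{d}}
\newcommand{\Bbar}{\overline{B}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
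\newtheorem{examples}[theorem]{Examples}

\title{The generally covariant C*-bundles over a closed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which bundles of matrix algebras or compact operators over a closed manifold $M$ are generally covariant, in the sense that the coordinate transformations act on them through the 2-category of Morita equivalences. The bundle need not be locally trivial, and the action need not be continuous or local. For the universal cover of $\Diff_0(M)$ or of $\Homeo_0(M)$, a bundle is covariant if and only if it has continuous trace and its Dixmier--Douady class is torsion. For all open subgroups of $\Diff(M)$ and $\Homeo(M)$, and their covering groups, we identify the one further obstruction. Each torsion class carries a quantum system whose generators are covariant derivatives and whose 2-arrows are inner fluctuations. This turns a proposal of Martins into a necessary and sufficient condition.
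\end{abstract}

\section{Introduction: Covariant spaces}

General covariance asks that every change of coordinates should act on the fields of a theory. For classical fields this is a severe restriction. Palais and Terng \cite{PT} and Epstein and Thurston \cite{ET} showed that a bundle to which local diffeomorphisms lift functorially is associated to a frame bundle of finite order. Janssens \cite{J} showed, without assuming continuity or locality, that a finite-dimensional principal bundle to which the Lie algebra of vector fields lifts is associated to the universal cover of such a frame bundle. Algebras have Morita equivalences as well as automorphisms, so one may hope that they are less constrained.

Martins \cite{M1,M2} proposed to model a quantum space-time by a C*-bundle and to express general covariance by a 2-category. Its 1-arrows are bundle isomorphisms or Morita equivalence bimodules, and its 2-arrows are fluctuations or bimodule isomorphisms. The main proposition of \cite{M1}, given without proof, is that a reversible C*-bundle dynamical system with such a 2-group is a generally covariant quantum system. That paper does not decide on which bundles the coordinate transformations can act, and it sets aside fibres of varying dimension. We take covariance to mean that the group acts through the 2-category (Definition \ref{def:cov}), and we settle both points.

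The closest earlier results concern smaller groups. Crocker, Kumjian, Raeburn and Williams \cite{CKRW} described the obstructions to lifting an action of a second countable locally compact group to a stable continuous-trace algebra. They proved that a single flow always lifts. Bunk, M\"uller and Szabo \cite{BMS} showed that a gerbe is equivariant for a connected Lie group exactly when a certain 2-group extension splits, and they studied this extension for tori and for compact groups acting on themselves. There is also an infinitesimal precedent in the work of Losik \cite{Lo} and Lecomte \cite{Le}, which ties the real characteristic classes of a bundle with a lift of all vector fields to the Pontryagin classes of the base. To our knowledge the lifting problem for C*-bundles, or for gerbes, has not been solved for the groups of diffeomorphisms and homeomorphisms.

The answer is simplest for the universal cover of the identity component of either group. For a bundle $E$ of matrix algebras or compact operators we prove that
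\[
\begin{aligned}
E\text{ is covariant}
&\iff E\text{ has continuous trace and torsion class }\delta(E)\\
&\iff E\text{ is Morita equivalent to a locally trivial matrix bundle}.
\end{aligned}
\]
Finite-dimensional fibres are thus forced by general covariance, up to Morita equivalence. Theorem \ref{thm:main} gives the exact criterion for the other groups, including the full group $\Homeo(M)$ of \cite{M1}. Theorem \ref{thm:system} constructs the quantum systems.

The main step is to show that the real equivariant Dixmier--Douady class can be read off from the stabiliser of one point, where it vanishes. This uses the homotopy theory of foliations, which treats the groups as discrete. For that reason no continuity in the group is needed.

Throughout, $M$ is a closed connected smooth manifold of dimension $n\geq3$. (In lower dimensions there is no Dixmier--Douady class.) Homology has integer coefficients unless others are shown, and the coefficient groups $\R$ and $\T$ are discrete.

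\section{Flat connections and point stabilisers}

By a \emph{C*-bundle} $E$ we mean a continuous field of C*-algebras over $M$, with separable section algebra $A$, in which each fibre $E_x$ is the algebra of compact operators on a non-zero Hilbert space. The dimension may be finite and may depend on $x$. The bundle has \emph{continuous trace} if it satisfies Fell's condition at every point: some section is a rank one projection throughout a neighbourhood of that point. It then has a class $\delta(E)\in H^3(M;\Z)$, which is a complete invariant for Morita equivalence over $M$ \cite{D,RW}. A \emph{matrix bundle} is a locally trivial C*-bundle with finite-dimensional fibres. By a theorem of Serre \cite{G}, the classes of matrix bundles are exactly the torsion classes.

\begin{examples}\label{ex:first}
Fix $x\in M$.
\begin{enumerate}
\item Let $A=\{a\in C(M,M_2(\bbc)):a(x)\in\bbc e_{11}\}$. The fibre dimension varies. The section $e_{11}$ shows that the bundle has continuous trace and class zero.
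\item Let $A=\{a\in C(M,M_2(\bbc)):a(x)\in\bbc 1\}$. The fibres are the same as before, but Fell's condition fails at $x$.
\item Every element of $H^3(M;\Z)$ is the class of a locally trivial bundle with infinite-dimensional fibres.
\end{enumerate}
\end{examples}

\begin{definition}
A \emph{coordinate group} is a topological group $G$ with a homomorphism to $\Homeo(M)$ or to $\Diff(M)$ which is a covering map onto an open subgroup. We say that $G$ is of \emph{topological type} or of \emph{smooth type} accordingly.
\end{definition}

The full groups, their identity components and the universal covers of the latter are examples. Every coordinate group acts transitively. Write $G^\dis$ for $G$ with the discrete topology, and put
\[
M_G=EG\times_GM,\qquad M_G^\dis=EG^\dis\times_{G^\dis}M .
\]
Let $\Bbar G$ be the homotopy fibre of $BG^\dis\to BG$. It is also the homotopy fibre of $M_G^\dis\to M_G$. It has a model built from the singular simplices of $G$ with first vertex at the identity, so it is unchanged on passing to an open subgroup or a covering group.

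We use the following results. Here $B\Gamma_n$ is the classifying space of the groupoid of germs of diffeomorphisms of $\R^n$, and $\nu:B\Gamma_n\to BGL_n(\R)$ is induced by the derivative.

\begin{theorem}[Mather, Thurston, McDuff \cite{Ma,Th,Mc}]\label{thm:MT}\leavevmode
\begin{enumerate}
\item[(a)] If $V$ is a closed smooth manifold or the interior of a compact one, then $\Bbar\Homeo(V)$ has the homology of a point.
\item[(b)] The homotopy fibre $F_n$ of $\nu$ is $(n+1)$-connected.
\item[(c)] For a smooth $n$-manifold $V$ without boundary, let $\Sect_c(V)$ be the space of lifts of its tangent bundle through $\nu$ which are standard outside a compact set. There is a homology isomorphism $\Bbar\Diff_c(V)\to\Sect_c(V)$, natural for open inclusions, where $\Diff_c$ denotes compactly supported diffeomorphisms.
\end{enumerate}
\end{theorem}

By (b) the space $\Sect_c(M)$ is simply connected. Hence for every coordinate group $\Bbar G$ is connected and
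\begin{equation}\label{eq:H1}
H_1(\Bbar G)=0 .
\end{equation}
Fix $x\in M$, with stabiliser $G_x$, and let $j:BG_x^\dis\to M_G^\dis$ be the map given by this fixed point.

\begin{proposition}\label{prop:stab}
For every coordinate group, $j^*:H^3(M_G^\dis;\R)\to H^3(BG_x^\dis;\R)$ is injective. If $G$ is of topological type, $j$ is a homology isomorphism.
\end{proposition}

\begin{proof}
Let $G$ be of topological type. The orbit map $G\to M$ is a principal $G_x$-bundle, so $BG_x\to M_G$ is a weak equivalence. The stabiliser of $x$ in $\Homeo(M)$ is the topological group $\Homeo(M\setminus\{x\})$. By Theorem \ref{thm:MT}(a), both $BG_x^\dis\to BG_x$ and $M_G^\dis\to M_G$ are homology isomorphisms. Hence so is $j$.

Now let $G$ be of smooth type. Choose an embedded closed $n$-disc $D$ centred at $x$, and let $e$ be the frame it defines at $x$. The orbit $O$ of $e$ is a union of components of the frame bundle. Let $K$ be the pull-back of $G$ to $\Diff_c(M\setminus D)$. By isotopy extension and the uniqueness of tubular neighbourhoods, the inclusion of $K$ in the stabiliser of $e$ is a weak equivalence. So the lower map in the square
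\[
\begin{array}{ccl}
BK^\dis&\longrightarrow&Y=EG^\dis\times_{G^\dis}O\\
\downarrow&&\qquad\downarrow\\
BK&\longrightarrow&EG\times_GO
\end{array}
\]
is a weak equivalence. The map of vertical homotopy fibres is $\Bbar\Diff_c(M\setminus D)\to\Bbar\Diff(M)$.

Restricting lifts to $D$ gives a homotopy fibre sequence
\[
\Sect_c(M\setminus D)\longrightarrow\Sect_c(M)\longrightarrow F_n .
\]
By Theorem \ref{thm:MT}(b) and (c), the relative homology of the map of fibres therefore vanishes in degrees at most $n+1$. The relative Serre spectral sequence shows that $H_3(BK^\dis)\to H_3(Y)$ is onto.

The map $Y\to M_G^\dis$ is a principal $GL_n^+(\R)$-bundle $Y\to Y'$ followed by a covering of degree one or two. The group $GL_n^+(\R)$ is connected and, as $n\geq3$, has no rational homology in degrees one and two. So no differential leaves $H_3(Y';\Q)$ in the spectral sequence of this bundle, and $H_3(Y;\Q)\to H_3(Y';\Q)$ is onto. A finite covering is onto in rational homology, by transfer. Thus $H_3(BK^\dis;\Q)\to H_3(M_G^\dis;\Q)$ is onto. This map factors through $j_*$, and we conclude by applying $\Hom(-,\R)$.
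\end{proof}

Let $\cR$ and $\cS$ be the sheaves of continuous real and circle valued functions on $M$. For any group $G$ acting on $M$ by homeomorphisms, let $H_G^*(M;-)$ be the sheaf cohomology of the \'etale groupoid $G^\dis\ltimes M$. With constant coefficients this is the cohomology of $M_G^\dis$. With coefficients in the fine sheaf $\cR$ it is the group cohomology $H^*(G^\dis;C(M,\R))$.

For an open cover $\cU=(U_i)$ of $M$, consider the groupoid
\[
G[\cU]=\{(i,g,y,k):y\in U_k,\ gy\in U_i\},
\]
in which $(i,g,y,k)$ is an arrow from $(k,y)$ to $(i,gy)$. A \emph{twist} is a central extension of this topological groupoid by the circle. By \cite{Tu}, which extends \cite{KMRW}, $H_G^2(M;\cS)$ classifies twists up to isomorphism and refinement of the cover.

The sequence $\Z\to\R\to\T$ of constant sheaves is contained in $\Z\to\cR\to\cS$. Write $\beta$ and $\Delta$ for their connecting maps. We obtain
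\[
H^2(M_G^\dis;\T)\xrightarrow{\ \iota\ }H_G^2(M;\cS)\xrightarrow{\ \Delta\ }H^3(M_G^\dis;\Z),
\qquad \Delta\iota=\beta .
\]

\begin{definition}
A \emph{flat class} is a class $\iota\chi$ with $\chi\in H^2(M_G^\dis;\T)=\Hom(H_2(M_G^\dis),\T)$.
\end{definition}

Such a class describes a gerbe with an invariant flat connection. The restriction of $\chi$ to $H_2(M)$ is its holonomy around surfaces.

\begin{theorem}\label{thm:flat}
Let $G$ be a coordinate group and $\tau\in H^2_G(M;\cS)$. Then $\Delta\tau=\beta\chi$ for some $\chi\in H^2(M_G^\dis;\T)$. Hence $\tau$ differs from a flat class by $e^{2\pi ic}$, where $c$ is a 2-cocycle on $G^\dis$ with values in $C(M,\R)$. If $G$ is of topological type, one may take for $\chi$ the unique class which agrees with $\tau$ on the stabiliser of $x$.
\end{theorem}

\begin{proof}
Restriction to $G_x$ and evaluation at $x$ send $\Z\to\cR\to\cS$ to the sequence $\Z\to\R\to\T$ of trivial $G_x$-modules. If $\tau_x\in H^2(BG_x^\dis;\T)$ is the image of $\tau$, it follows that $j^*\Delta\tau=\beta\tau_x$. A class in the image of $\beta$ vanishes in real cohomology. By Proposition \ref{prop:stab}, $\Delta\tau$ vanishes in real cohomology, so it equals $\beta\chi$ for some $\chi$. Then $\tau-\iota\chi$ lies in $\ker\Delta$, which is the image of $H^2_G(M;\cR)$.

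For topological type, $j^*$ is bijective with all constant coefficients. So there is a unique $\chi$ with $j^*\chi=\tau_x$, and it satisfies $\beta\chi=\Delta\tau$.
\end{proof}

Scaling $c$ to zero deforms $\tau$ to a flat class. This is one precise form of the idea in \cite{M1} that a connection should be inferred from the symmetries of a C*-bundle.

\section{Covariance in the Morita 2-category}

Buss, Meyer and Zhu \cite{BMZ} showed that a weak action of a group in the 2-category of C*-algebras, bimodules and bimodule isomorphisms is the same as a saturated Fell bundle. We combine this with the bimodule form of the covariance condition of \cite{M1}.

\begin{definition}\label{def:cov}
Let $G$ act on $M$ by homeomorphisms. A C*-bundle $E$ is \emph{$G$-covariant} if there is a saturated Fell bundle $(B_g)$ over $G^\dis$ with $B_1=A$ and
\begin{equation}\label{eq:cov}
\phi\, b=b\,(\phi\circ g)\qquad\text{for all }\phi\in C(M),\ b\in B_g .
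\end{equation}
\end{definition}

Thus each $B_g$ is a Morita self-equivalence of $A$ covering $g$, and there are associative isomorphisms $B_g\otimes_AB_h\cong B_{gh}$. Actions by bundle automorphisms, with or without a unitary 2-cocycle, are special cases.

Put $I_y=\{a\in A:a(y)=0\}$. By \eqref{eq:cov}, $B_gI_y=I_{gy}B_g$, so $B_g(y)=B_g/B_gI_y$ is an $E_{gy}$-$E_y$ equivalence bimodule. It is therefore the space of compact operators between the two underlying Hilbert spaces. These spaces form a continuous Banach bundle over $M$, because $\|b(y)\|^2=\|(b^*b)(y)\|$.

\begin{lemma}\label{lem:fell}
If $G$ is transitive and $E$ is $G$-covariant, then $E$ has continuous trace.
\end{lemma}

\begin{proof}
The algebra $A$ is liminal, so it has a non-zero ideal of continuous trace \cite[4.5.5]{D}. Hence some $p\in A$ is a rank one projection near some point $y$. Given $g$, choose $b\in B_g$ with $b(y)p(y)\neq0$. After multiplying $b$ by a function, we may suppose that $bp$ has norm one at all points near $y$. Then $(bp)(bp)^*\in A$ is a rank one projection near $gy$.
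\end{proof}

The next lemma adapts the correspondence of \cite{KMRW} to Fell bundles over a group which may be uncountable.

\begin{lemma}\label{lem:twist}
A C*-bundle $E$ of continuous trace is $G$-covariant if and only if $\delta(E)=(\Delta\tau)|_M$ for some $\tau\in H_G^2(M;\cS)$.
\end{lemma}

\begin{proof}
Let $(B_g)$ be given. Choose a finite cover $\cU$ and sections $p_i$ which are rank one projections on $U_i$. The spaces $p_i(gy)B_g(y)p_k(y)$ are one-dimensional. They form a Hermitian line bundle over $G[\cU]$, locally trivialised by sections $p_ibp_k$. The multiplication of the Fell bundle makes its unit vectors into a twist $\tau$. The part with $g=1$ consists of the partial isometries between the projections $p_k(y)$ and $p_i(y)$, and this is the twist that defines $\delta(E)$.

Conversely, represent $\tau$ by a twist over $G[\cU]$ with $\cU$ finite. In the reduced twisted groupoid C*-algebra, let $B'_g$ be the closure of the compactly supported sections over the arrows labelled $g$. These spaces form a Fell bundle satisfying \eqref{eq:cov}. It is saturated, since every unit is both the source and the range of arrows labelled $g$. The algebra $B_1'$ is that of Raeburn and Taylor \cite{RT}, so it has continuous trace, spectrum $M$ and class $(\Delta\tau)|_M$. Hence there is an $A$-$B_1'$ equivalence bimodule $Z$ over $M$. Take $B_g=Z\otimes_{B_1'}B_g'\otimes_{B_1'}Z^*$.
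\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a coordinate group and put
\[
N_G=\ker\big(H_2(M)\to H_2(M_G^\dis)\big).
\]
A C*-bundle $E$ is $G$-covariant if and only if it has continuous trace and $\delta(E)=\beta\chi$ for a character $\chi:H_2(M)\to\T$ which is trivial on $N_G$. In particular, the class of a covariant bundle is torsion.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:flat} and the identity $\Delta\iota=\beta$, the maps $\Delta$ and $\beta$ have the same image in $H^3(M_G^\dis;\Z)$. So by Lemmas \ref{lem:fell} and \ref{lem:twist}, $E$ is covariant exactly when it has continuous trace and $\delta(E)=\beta\chi$ for a character $\chi$ pulled back from $H_2(M_G^\dis)$. As $\T$ is divisible, these are the characters trivial on $N_G$. Finally, the image of $\beta$ in $H^3(M;\Z)$ is the torsion subgroup.
\end{proof}

To compute $N_G$ we need to know that the orbit of a point under a 2-sphere of homeomorphisms is null-homologous. This is a known fact about Gottlieb's evaluation subgroups \cite{Go}, which goes back to Weingram \cite{W}. We include a short proof by twisted $K$-theory.

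\begin{lemma}\label{lem:sphere}
Let $a:S^2\times M\to M$ be continuous, with $a(s_0,\cdot)$ homotopic to the identity. Then $z=a_*[S^2\times\{x\}]$ is zero in $H_2(M)$.
\end{lemma}

\begin{proof}
We may take $a$ smooth. It suffices to show that $\chi(z)=1$ for every character $\chi$ of finite order. Represent $\chi\in H^2(M;\T)$ by a \v{C}ech cocycle $c$ of constants. A $c$-twisted vector bundle is given by unitary transition functions with $g_{ik}g_{kl}=c_{ikl}g_{il}$.

By Serre's theorem there is such a bundle of positive rank. The Grothendieck group $K(M,c)$ of twisted bundles is $K_0$ of the section algebra of its endomorphism bundle. It is thus finitely generated, and Bott periodicity gives $K(S^2\times M,c)=K(S^2)\otimes K(M,c)$. Because $c$ is constant, twisted bundles have connections and a Chern character in real cohomology, which is natural and multiplicative \cite{BCMMS}. Put $\Lambda=\ch K(M,c)$ and let $s$ generate $H^2(S^2;\Z)$. Then $\Lambda$ is non-zero and finitely generated, and
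\[
\ch K(S^2\times M,c)=\Lambda\oplus s\Lambda .
\]

Write $a^*v=v+s\,\theta(v)$ for $v\in H^*(M;\R)$. The linear map $\theta$ lowers degree by two, so it is nilpotent. On $H_2(S^2\times M)=\Z\oplus H_2(M)$ the character $a^*\chi$ has components $\chi(z)$ and $\chi$.

Take a constant cocycle on $S^2$ with class $\chi(z)^{-1}$. As $H^3(S^2;\Z)=0$, it twists a line bundle $L$. Taking logarithms of the transition functions shows that $\ch L=1+qs$ with $e^{2\pi iq}=\chi(z)^{\pm1}$, the sign being a matter of convention. In particular $q$ is rational.

Let $V$ be $c$-twisted, with $\ch V=v$. Then $L\otimes a^*V$ is twisted by $c$ up to a coboundary of constants, and its Chern character is $v+s(\theta+q)v$. Hence $\theta+q$ maps $\Lambda$ into itself. It therefore satisfies a monic integer polynomial on the real span of $\Lambda$. Its only eigenvalue is $q$, so $q$ is an algebraic integer. Thus $q\in\Z$ and $\chi(z)=1$.
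\end{proof}

A loop $g_t$ in $G$ and a loop $\gamma$ in $M$ sweep out a torus $(t,t')\mapsto g_t\gamma(t')$. Let $W_G\subset H_2(M)$ be the subgroup generated by these tori.

\begin{proposition}\label{prop:kernel}
The equality $N_G=\ker(H_2(M)\to H_2(M_G))$ holds in each of the following cases:
\begin{enumerate}
\item[(i)] $G$ is of topological type;
\item[(ii)] $G$ is connected, and then $N_G=W_G$;
\item[(iii)] $G$ preserves an orientation of $M$, and $n\not\equiv1\pmod 4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Case (i) follows from Theorem \ref{thm:MT}(a). For the others, compare the homology spectral sequences of the $M$-bundles $M_G^\dis\to BG^\dis$ and $M_G\to BG$. In each, the image of $H_2(M)$ is the quotient of $E^2_{0,2}$ by the images of
\[
d^2:E^2_{2,1}\to E^2_{0,2}\qquad\text{and}\qquad d^3:E^3_{3,0}\to E^3_{0,2}.
\]
By \eqref{eq:H1}, the comparison map is bijective on $E^2_{p,q}$ for $p\leq1$ and onto for $p=2$. It is therefore bijective on $E^3_{0,2}$, and only $d^3$ remains to be compared.

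In case (ii), $BG$ is simply connected, so $E^2_{2,1}=\pi_1(G)\otimes H_1(M)$ for $M_G$. Pulling the bundle back to 2-spheres, the Wang sequence identifies the image of $d^2$ with $W_G$. By the Hurewicz theorem every class in $H_3(BG)$ is spherical. Over a 3-sphere, $d^3$ gives the orbit of $x$ under the clutching map $S^2\to G$, which is zero by Lemma \ref{lem:sphere}. So $d^3=0$ for $M_G$, and hence also for $M_G^\dis$.

In case (iii) we may assume smooth type. It is enough to prove that
\begin{equation}\label{eq:H3}
H_3(BG^\dis)\to H_3(BG)\quad\text{is onto},
\end{equation}
for then the comparison map is onto on $E^3_{3,0}=\ker(E^2_{3,0}\to E^2_{1,1})$. Nariman \cite{N1} proved \eqref{eq:H3} rationally for $\Diff_0(M)$. We obtain the integral statement by restricting to a finite subgroup, in the manner of Milnor \cite{Mi}.

Put $\pi=\pi_{n+2}(F_n)$. The only obstruction to a section of $\nu$ over the $(n+3)$-skeleton of $BSO(n)$ is a class $\kappa\in H^{n+3}(BSO(n);\pi)$. Let $Q\cong(\Z/2)^{n-1}$ be the diagonal subgroup of $SO(n)$. It is a discrete group of germs, so $BQ\to BSO(n)$ lifts through $\nu$ and $\kappa|_{BQ}=0$.

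All torsion in $H_*(BSO(n))$ has order two, and $BQ\to BSO(n)$ is onto in mod 2 homology. Applying the Bockstein map, we see that $H_k(BQ)$ maps onto the torsion of $H_k(BSO(n))$ for $k>0$. This surjection splits, because $H_k(BQ)$ is a vector space over $\Z/2$. Also $H_{n+3}(BSO(n))$ is a torsion group: the rational cohomology lies in even degrees, and in degrees divisible by four when $n$ is odd. So restriction to $BQ$ is injective on both $\Hom(H_{n+3},\pi)$ and $\Ext(H_{n+2},\pi)$. The universal coefficient sequence gives $\kappa=0$.

The equivariant Mather--Thurston theorem \cite[Section 2]{N2} factors $BG^\dis\to BG$ through a homology isomorphism $BG^\dis\to X$. Here $X$ classifies $M$-bundles with group $G$ together with a lift of the vertical tangent bundle through $\nu$. (The theorem is stated for all orientation preserving diffeomorphisms, as an acyclic map on fibres, and we pull it back to $BG$.) Over the 3-skeleton of $BG$, the universal $M$-bundle has the homotopy type of a complex of dimension at most $n+3$. Since $\kappa=0$, its vertical tangent bundle lifts. So $X\to BG$ has a section over the 3-skeleton, and \eqref{eq:H3} follows.
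\end{proof}

\begin{corollary}\label{cor:cover}
Let $G$ be the universal cover of $\Diff_0(M)$ or of $\Homeo_0(M)$. For a C*-bundle $E$ the following are equivalent:
\begin{enumerate}
\item $E$ is $G$-covariant;
\item $E$ has continuous trace and $\delta(E)$ is torsion;
\item $E$ is Morita equivalent over $M$ to a matrix bundle.
\end{enumerate}
If $H_1(M)=0$, the same holds for $\Diff_0(M)$ and $\Homeo_0(M)$ themselves.
\end{corollary}

\begin{proof}
In these cases $N_G=W_G=0$. Apply Theorem \ref{thm:main} and Serre's theorem.
\end{proof}

\begin{examples}\label{ex:second}\leavevmode
\begin{enumerate}
\item On an oriented 3-manifold, $H^3(M;\Z)=\Z$. For any coordinate group, the covariant bundles are exactly those Morita equivalent over $M$ to $C(M)$. This includes hyperbolic manifolds, where no compact connected group of symmetries is available to detect an obstruction.

\item Transitivity alone does not force torsion. Let $\R\times SU(2)$ act on $S^1\times S^2$. The infinite cyclic cover and the Hopf line bundle give classes in $H^1_G(M;\Z)$ and $H^1_G(M;\cS)$. By Lemma \ref{lem:twist}, their cup product makes the generator of $H^3(M;\Z)$ covariant for this group.

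\item Let $M$ be the product of $S^1$ and a three-dimensional lens space with fundamental group $\Z/p$. Then $H^3(M;\Z)=\Z\oplus\Z/p$, so exactly $p$ Morita classes are covariant for the universal cover of $\Diff_0(M)$. Rotating $S^1$ sweeps out all of $H_2(M)=\Z/p$, so only the zero class is covariant for $\Diff_0(M)$ itself.

\item Let $M$ be a simply connected spin 5-manifold with $H_2(M)=(\Z/k)^2$ \cite{S}. All $k^2$ classes are $\Homeo_0(M)$-covariant. On the other hand, suppose that the Lie algebra of vector fields lifts to a smooth matrix bundle over $M$. By the theorem of Janssens quoted in the introduction, the bundle is associated to the spin structure. Its class is then zero, as $H^3(B\mathrm{Spin}(5);\Z)=0$. So the 2-category admits classes which the classical notion excludes.

\item Let $M$ be oriented, Riemannian and of even dimension. Its complex Clifford bundle has class $\beta\chi$ with $\chi=(-1)^{w_2(M)}$ \cite{P}. The vertical tangent microbundle extends $w_2$ over $M_G$. So the Clifford bundle is covariant under the whole of $\Homeo(M)$, although it is defined using a smooth structure and a metric.
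\end{enumerate}
\end{examples}

\section{Generally covariant quantum systems}

In \cite{M1} a \emph{generalised connection} is the self-adjoint generator $\sigma$ of a unitary group which implements a flow of bundle automorphisms. We now realise every class of Corollary \ref{cor:cover} by a system with such a generator for each vector field.

Let $G$ be the universal cover of $\Diff_0(M)$. Represent the given torsion class by a smooth matrix bundle $E$, associated to a principal $PU(m)$-bundle $P$. Let $\cH$ be the separable Hilbert space of square integrable $E$-valued half-densities, with the Hilbert--Schmidt norm in the fibres. Let $A$ act by left multiplication and put $J\psi=\psi^*$.

Let $\widehat G$ be the universal cover of the identity component of the group of smooth automorphisms of $P$. It acts on $A$ by automorphisms $\alpha_f$. It acts on $\cH$ by a strongly continuous unitary representation $U$, with $U_faU_f^*=\alpha_f(a)$. Let $\cL$ be the kernel of $\widehat G\to G$. No metric on $M$ enters these definitions.

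\begin{theorem}\label{thm:system}\leavevmode
\begin{enumerate}
\item The map $\widehat G\to G$ is onto. There is a homomorphism $l\mapsto u_l$ from $\cL$ to the unitary group of $A$ such that, for $l\in\cL$ and $f\in\widehat G$,
\begin{equation}\label{eq:inner}
\alpha_l(a)=u_lau_l^*,\qquad u_{flf^{-1}}=\alpha_f(u_l),\qquad U_l=u_lJu_lJ .
\end{equation}
\item Choose a connection $\nabla$ on $P$. Parallel transport along a vector field $\xi$ is implemented by $e^{it\sigma_\xi}$, where $\sigma_\xi$ is the closure of $i(\nabla_\xi+\frac12\operatorname{div}\xi)$ on smooth sections, written using any volume density. If $f\in\widehat G$ covers the diffeomorphism $g$, then
\[
U_f\sigma_\xi U_f^*=\sigma_{g_*\xi}+h-JhJ
\]
for a self-adjoint $h\in A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Parallel transport along short geodesics gives local sections of $\widehat G\to G$, so this map is a surjective fibre bundle. Both groups are simply connected. Hence $\cL$ is connected and $\pi_2(G)\to\pi_1(\cL)$ is onto.

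For $y\in M$, evaluation gives a homomorphism $\cL\to\Aut(E_y)\cong PU(m)$. The orbit map of a point of $P_y$ sends the fibration $\widehat G\to G$ to $P\to M$. So the composite $\pi_2(G)\to\pi_1(\cL)\to\pi_1(PU(m))$ equals
\[
\pi_2(G)\to\pi_2(M)\to\pi_2(BPU(m))=H_2(BPU(m)).
\]
This factors through $H_2(M)$ and vanishes by Lemma \ref{lem:sphere}. Evaluation therefore lifts uniquely to a continuous homomorphism $l\mapsto u_l(y)$ into the unitaries of determinant one in $E_y$.

Lifting one path from $1$ to $l$ in all fibres at once shows that $u_l(y)$ is continuous in $y$. The second identity in \eqref{eq:inner} follows from uniqueness of the lift. The first and third hold because $l$ acts on each fibre by conjugation with $u_l$, and $Ju_lJ\psi=\psi u_l^*$.

(2) The flow of the horizontal lift of $\xi$ is a one-parameter subgroup of $\widehat G$. Differentiating its action gives the formula for $\sigma_\xi$. Smooth sections are dense and invariant under the flow, so they form a core for the generator. Conjugation by $U_f$ replaces $\xi$ by $g_*\xi$ and $\nabla$ by another connection $\nabla+[\omega,\cdot\,]$, with $\omega$ an anti-Hermitian $E$-valued 1-form. Take $h=i\omega(g_*\xi)$.
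\end{proof}

The crossed module $\cL\to\widehat G$ is a 2-group equivalent to $G$. By \eqref{eq:inner} its 1-arrows act by bundle automorphisms and its 2-arrows by inner fluctuations, as \cite{M1} asks. Green's construction \cite{Gr} gives the corresponding Fell bundle explicitly. The space $B_g$ consists of symbols $a[f]$, with $a\in A$ and $f$ lying over $g$, subject to
\[
a[lf]=au_l[f],\qquad a[f]\cdot a'[f']=a\,\alpha_f(a')[ff'] .
\]
By Theorem \ref{thm:main}, no class of infinite order admits an action of this kind.

\section{Reversibility and remaining questions}

It was suggested in \cite{M1} that fibres of varying dimension call for irreversible dynamics. In the Morita 2-category the dividing line is Fell's condition. No automorphism of Example \ref{ex:first}(1) moves the exceptional point, yet every homeomorphism acts on it by an invertible bimodule. Example \ref{ex:first}(2) has the same fibres and is covariant for no transitive group.

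Three matters are left open. For groups of smooth type outside cases (ii) and (iii) of Proposition \ref{prop:kernel}, Theorem \ref{thm:main} is still exact, but we have described $N_G$ only through the discrete group. We have not computed $H^2(G^\dis;C(M,\R))$, which by Theorem \ref{thm:flat} controls how far a covariant structure can be from a flat one. Lastly, the systems of Theorem \ref{thm:system} are kinematical. They carry the coordinate transformations, and we make no claim about field equations for gravity.

\begin{thebibliography}{BCMMS}

\bibitem[BCMMS]{BCMMS}
P. Bouwknegt, A. Carey, V. Mathai, M. Murray, D. Stevenson,
Twisted K-theory and K-theory of bundle gerbes,
\textit{Comm. Math. Phys.} 228 (2002).

\bibitem[BMS]{BMS}
S. Bunk, L. M\"uller, R. Szabo,
Smooth 2-group extensions and symmetries of bundle gerbes,
\textit{Comm. Math. Phys.} 384 (2021). arXiv:2004.13395.

\bibitem[BMZ]{BMZ}
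A. Buss, R. Meyer, C. Zhu,
A higher category approach to twisted actions on C*-algebras,
\textit{Proc. Edinb. Math. Soc.} 56 (2013). arXiv:0908.0455.

\bibitem[CKRW]{CKRW}
D. Crocker, A. Kumjian, I. Raeburn, D. Williams,
An equivariant Brauer group and actions of groups on C*-algebras,
\textit{J. Funct. Anal.} 146 (1997). arXiv:funct-an/9412002.

\bibitem[D]{D}
J. Dixmier, \textit{C*-algebras}, North-Holland (1977).

\bibitem[ET]{ET}
D. Epstein, W. Thurston,
Transformation groups and natural bundles,
\textit{Proc. London Math. Soc.} 38 (1979).

\bibitem[Go]{Go}
D. Gottlieb,
Evaluation subgroups of homotopy groups,
\textit{Amer. J. Math.} 91 (1969).

\bibitem[Gre]{Gr}
P. Green,
The local structure of twisted covariance algebras,
\textit{Acta Math.} 140 (1978).

\bibitem[Gro]{G}
A. Grothendieck,
Le groupe de Brauer I,
\textit{S\'eminaire Bourbaki}, expos\'e 290 (1965).

\bibitem[J]{J}
B. Janssens,
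Bundles with a lift of infinitesimal diffeomorphisms,
arXiv:0911.3532.

\bibitem[KMRW]{KMRW}
A. Kumjian, P. Muhly, J. Renault, D. Williams,
The Brauer group of a locally compact groupoid,
\textit{Amer. J. Math.} 120 (1998). arXiv:funct-an/9706004.

\bibitem[Le]{Le}
P. Lecomte,
Sur la suite exacte canonique associ\'ee \`a un fibr\'e principal,
\textit{Bull. Soc. Math. France} 113 (1985).

\bibitem[Lo]{Lo}
M. Losik,
On the cohomologies of infinite-dimensional Lie algebras of vector fields,
\textit{Funct. Anal. Appl.} 4 (1970).

\bibitem[M1]{M1}
R.A.D. Martins,
Applications to quantum gravity from C*-bundles,
arXiv preprint (February 2014).

\bibitem[M2]{M2}
R.A.D. Martins,
C*-bundle dynamical systems,
arXiv:1402.1206.

\bibitem[Ma]{Ma}
J. Mather,
On the homology of Haefliger's classifying space,
in \textit{Differential Topology} (Varenna, 1976), Liguori (1979).

\bibitem[Mc]{Mc}
D. McDuff,
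The homology of some groups of diffeomorphisms,
\textit{Comment. Math. Helv.} 55 (1980).

\bibitem[Mi]{Mi}
J. Milnor,
On the homology of Lie groups made discrete,
\textit{Comment. Math. Helv.} 58 (1983).

\bibitem[N1]{N1}
S. Nariman,
On flat manifold bundles and the connectivity of Haefliger's classifying spaces,
arXiv:2202.00052.

\bibitem[N2]{N2}
S. Nariman,
On invariants of foliated sphere bundles,
arXiv:2308.16310.

\bibitem[PT]{PT}
R. Palais, C.-L. Terng,
Natural bundles have finite order,
\textit{Topology} 16 (1977).

\bibitem[Pl]{P}
R. Plymen,
Strong Morita equivalence, spinors and symplectic spinors,
\textit{J. Operator Theory} 16 (1986).

\bibitem[RT]{RT}
I. Raeburn, J. Taylor,
Continuous trace C*-algebras with given Dixmier--Douady class,
\textit{J. Austral. Math. Soc. Ser. A} 38 (1985).

\bibitem[RW]{RW}
I. Raeburn, D. Williams,
\textit{Morita Equivalence and Continuous-Trace C*-Algebras},
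American Mathematical Society (1998).

\bibitem[S]{S}
S. Smale,
On the structure of 5-manifolds,
\textit{Ann. of Math.} 75 (1962).

\bibitem[Th]{Th}
W. Thurston,
Foliations and groups of diffeomorphisms,
\textit{Bull. Amer. Math. Soc.} 80 (1974).

\bibitem[Tu]{Tu}
J.-L. Tu,
Groupoid cohomology and extensions,
\textit{Trans. Amer. Math. Soc.} 358 (2006). arXiv:math/0404257.

\bibitem[W]{W}
S. Weingram,
On the incompressibility of certain maps,
\textit{Ann. of Math.} 93 (1971).

\end{thebibliography}
\end{document}
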